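# Exact limits on lepton flavor violation driven by CP symmetry of order 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three-Higgs-doublet model with a CP symmetry of order 4 (CP4 3HDM) admits three non-trivial lepton Yukawa sectors, $B_1$, $B_2$ and $B_3$. A recent one-loop scan favored $B_1$, nearly excluded the other two, and found room for the CMS hint of a 146 GeV scalar decaying to $e\mu$. We solve the three sectors analytically. In $B_1$ and $B_2$ we find all points at which a lepton symmetry forbids $\mu\to e$ transitions to all orders, for any scalar potential and quark sector. In $B_3$ there is no such point, and the $e\mu$ couplings obey a sharp lower bound fixed by the lepton masses. Nevertheless, $B_3$ passes the Higgs and muon decay constraints in an open region of parameters. We also show that, in several quark configurations, the Jarlskog invariant fixes a large coupling of the extra scalars to nucleons. If the right-handed charm is the CP4 singlet, the proposed interpretation of the 146 GeV hint exceeds the limit on $\mu\to e$ conversion by a factor above 60. We identify a quark configuration in which this coupling vanishes.

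## I. Introduction

Models with several Higgs doublets were introduced to explain CP violation [1] and have become a standard setting for flavor physics [2]. With three doublets, one can impose a CP symmetry of order 4 without generating accidental symmetries [3]. This model, the CP4 3HDM, allows four Yukawa textures: the trivial case $A$ and the cases $B_1$, $B_2$, $B_3$ [4]. Its scalar sector was explored in [5]. Meson oscillations and top-quark data leave one quark scenario, with case $A$ for the down quarks and $B_2$ for the up quarks [6,7].

Liu and Ivanov [8] extended this program to lepton flavor violation (LFV). They scanned the leptonic decays of the 125 GeV Higgs boson $h_{\rm SM}$, the tree-level decay $\mu\to3e$, and the one-loop decay $\mu\to e\gamma$. They found $B_1$ promising, $B_2$ fine-tuned and $B_3$ nearly ruled out. They cautioned that two-loop diagrams, which depend on the quark sector, could eliminate their viable points.

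They also accommodated in $B_1$ the CMS excess in the $e\mu$ channel at 146 GeV [9]. In other frameworks this excess has been confronted with $\mu\to e$ conversion in nuclei [10,11] and with two-loop $\mu\to e\gamma$ [12]. Conversion was not computed in [8].

In this work we replace the scan by exact statements.

1. Cases $B_1$ and $B_2$ have the same neutral couplings up to transposition. Each contains exactly three families in which a lepton symmetry forbids $\mu\to e$ transitions to all orders.
2. Case $B_3$, whose inversion was done numerically in [6], can be solved in closed form. Its $e\mu$ couplings obey the sharp bound (13).
3. Despite this bound, the observables of [8] do not exclude $B_3$.
4. Tree-level $\mu\to e$ conversion obeys the lower bound (22), which makes the 146 GeV interpretation depend on the quark sector.

Section II sets up the model, and Section III treats the three lepton sectors. Section IV deals with conversion and the 146 GeV hint. The longer derivations are in the appendices.

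We write $s_x$, $c_x$, $t_x$ for the sine, cosine and tangent, and $f_1,f_2,f_3$ for the standard basis of generation space. As in [8], there are no right-handed neutrinos. "To all orders" refers to perturbation theory with massless neutrinos.

## II. LFV couplings in the CP4 3HDM

### A. The scalar sector

CP4 acts as $\phi_1\mapsto\phi_1^*$, $\phi_2\mapsto i\phi_3^*$, $\phi_3\mapsto-i\phi_2^*$. With $n_a=\phi_a^\dagger\phi_a$ and $w_{ab}=n_an_b-|\phi_a^\dagger\phi_b|^2$, the potential is [3,4]

$$
\begin{aligned}
V={}&-m_{11}^2n_1-m_{22}^2(n_2+n_3)+\lambda_1n_1^2+\lambda_2(n_2^2+n_3^2)+\lambda_{34}n_1(n_2+n_3)\\
&+\lambda_{34}'n_2n_3-\lambda_4(w_{12}+w_{13})-\lambda_4'w_{23}\\
&+\big[\lambda_5(\phi_3^\dagger\phi_1)(\phi_2^\dagger\phi_1)+\lambda_8(\phi_2^\dagger\phi_3)^2+\lambda_9(\phi_2^\dagger\phi_3)(n_2-n_3)+{\rm h.c.}\big].
\end{aligned}\tag{1}
$$

The vacuum expectation values can be taken as $(v/\sqrt2)(c_\beta,s_\beta c_\psi,s_\beta s_\psi)$, with $v=246$ GeV. We use the Higgs basis

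$$
\Phi_1=c_\beta\phi_1+s_\beta\phi',\qquad \Phi_2=-s_\beta\phi_1+c_\beta\phi',\qquad \Phi_3=-s_\psi\phi_2+c_\psi\phi_3,
$$

where $\phi'=c_\psi\phi_2+s_\psi\phi_3$. The neutral fluctuations of $\Phi_a$ are $(\rho_a+i\eta_a)/\sqrt2$.

We need two results of [5]. First, in the ordering $(\rho_1,\rho_2,\rho_3,\eta_3,\eta_2)$ the neutral mass-squared matrix $\mathcal M=(a_{mn})$ is tridiagonal. Second, $m_{11}^2=m_{22}^2$ gives exact alignment, $h_{\rm SM}=\rho_1$. The model has no decoupling limit, and scans place the extra scalars below about 700 GeV [5,8].

### B. The lepton Yukawa sector

We write $-\mathcal L_Y=\bar L^0_L\sum_a\Gamma_a\phi_a\,e_R^0+{\rm h.c.}$ and define

$$
P_3=\begin{pmatrix}0&0&0\\0&0&0\\0&0&1\end{pmatrix},\quad
P_4=\begin{pmatrix}0&-1&0\\1&0&0\\0&0&0\end{pmatrix},\quad
R_2=\begin{pmatrix}0&1&0\\1&0&0\\0&0&1\end{pmatrix}.
$$

The textures of [4,6] are then:

| Case | $\Gamma_1$ | $\Gamma_2$ | $\Gamma_3$ |
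|---|---|---|---|
| $A$ | $\Gamma_1=R_2\Gamma_1^*R_2$ | $0$ | $0$ |
| $B_1$ | $\Gamma_1=P_3\Gamma_1=\Gamma_1^*R_2$ | third row zero | $P_4\Gamma_2^*R_2$ |
| $B_2$ | $\Gamma_1=\Gamma_1P_3=R_2\Gamma_1^*$ | third column zero | $R_2\Gamma_2^*P_4$ |
| $B_3$ | ${\rm diag}(gU,g')$ with $U\in SU(2)$ and real $g,g'$ | only entries 13, 23, 31, 32 | $P_4\Gamma_2^*P_3+P_3\Gamma_2^*P_4$ |

In each non-trivial case $\Gamma_3=\mathcal J\Gamma_2$, where $\mathcal J$ is antilinear and $\mathcal J^2=-1$. We split the mass matrix $M^0$ as

$$
M^0=\frac{vc_\beta}{\sqrt2}\Gamma_1+\Omega^0,\qquad
\Omega^0=\frac{vs_\beta}{\sqrt2}(c_\psi+s_\psi\mathcal J)\Gamma_2,\qquad K^0\equiv\mathcal J\Omega^0 .\tag{2}
$$

Since $c_\psi+s_\psi\mathcal J$ is invertible, every $M^0$ with the appropriate texture is realized.

Let $M=V_L^\dagger M^0V_R={\rm diag}(m_e,m_\mu,m_\tau)$, and define $\Omega$ and $K$ by the same rotation. The coupling matrices of $\Phi_2$ and $\Phi_3$ are [6]

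$$
N_2=-t_\beta M+\frac{2\Omega}{s_{2\beta}},\qquad N_3=\frac{K}{s_\beta}.\tag{3}
$$

CP4 groups the generations into a pair and a singlet. In the mass basis, the left- and right-handed singlets point along the unit vectors

$$
l=V_L^\dagger f_3,\qquad r=V_R^\dagger f_3 .\tag{4}
$$

### C. Physical Higgs-lepton couplings

A neutral mass eigenstate $H_k$ with components $h^k$ couples to $\bar e_{Li}e_{Rj}$ through

$$
vY^k=h^k_{\rho_1}M+(h^k_{\rho_2}+ih^k_{\eta_2})N_2+(h^k_{\rho_3}+ih^k_{\eta_3})N_3 .\tag{5}
$$

Orthogonality of the scalar mixing matrix gives, for $i\ne j$,

$$
\sum_{k=1}^5|Y^k_{ij}|^2=\frac{2}{v^2}\left(\frac{4|\Omega_{ij}|^2}{s_{2\beta}^2}+\frac{|K_{ij}|^2}{s_\beta^2}\right).\tag{6}
$$

We rotate each neutrino together with its charged partner, so that $M$, $N_2$ and $N_3$ carry all the lepton flavor structure. The lepton number $L_i$ is then a symmetry of the full Lagrangian exactly when row $i$ and column $i$ of $\Omega$ and $K$ have no off-diagonal entries.

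## III. Analytical results

### A. Case $B_1$: exactly conserved lepton flavors

Rotating (2) to the mass basis gives

$$
\Omega=(1-ll^\dagger)M,\qquad K=EMS,\qquad E=V_L^\dagger P_4V_L^*,\qquad S=V_R^TR_2V_R .\tag{7}
$$

The matrix $E$ is antisymmetric with $EE^\dagger=1-ll^\dagger$, so $E_{ij}=e^{i\varphi}\epsilon_{ijk}l_k^*$. The matrix $S$ is symmetric and unitary. The condition on the third row of $M^0$ becomes

$$
SMl=Ml^* .\tag{8}
$$

Every triple $(l,\varphi,S)$ obeying (8) occurs. Indeed, $l$ and $\varphi$ can be set by choosing $V_L$, and the Takagi factorization of $S$ provides $V_R$.

Suppose first that $l\propto f_k$, and call the other two flavors $i,j$. Then $\Omega$ is diagonal. Equation (8) gives $Sf_k\propto f_k$, so the $k$-th row and column of $K$ vanish. The remaining block of $S$ has the general form

$$
e^{i\omega}\begin{pmatrix}c_\theta e^{i\xi}&is_\theta\\ is_\theta&c_\theta e^{-i\xi}\end{pmatrix}.
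$$

Lepton rephasing fixes $\xi$. In the ordering $(i,j,k)$ we obtain

$$
N_2={\rm diag}\Big(\frac{m_i}{t_\beta},\frac{m_j}{t_\beta},-t_\beta m_k\Big),\qquad
N_3=\frac{e^{i\delta}}{s_\beta}\begin{pmatrix}m_js_\theta&m_jc_\theta&0\\ m_ic_\theta&-m_is_\theta&0\\0&0&0\end{pmatrix},\tag{9}
$$

with free $\theta$ and $\delta$. The block-diagonal limit with a third-generation singlet was discussed for quarks in [6]. Couplings proportional to the mass of another generation also appear in the two-doublet model of [13].

We now show that **$L_i$ is conserved if and only if either $l\propto f_i$, or $l$ lies along another flavor axis and $c_\theta=0$.**

Sufficiency follows from (9). For necessity, note that $\Omega_{ij}=-l_il_j^*m_j$ for $j\neq i$. Conservation of $L_i$ therefore requires $l\propto f_i$ or $l_i=0$.

Let $l_i=0$. Row $i$ of $K$ is then $(SMu)^T$, with $u\propto l_k^*f_j-l_j^*f_k$, so we need $SMu\propto f_i$. By (8), $SMl$ is orthogonal to $f_i$. Unitarity of $S$ gives

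$$
0=(Ml)^\dagger Mu\propto l_j^*l_k^*(m_j^2-m_k^2).
$$

Thus $l$ lies along a flavor axis, and (9) forces $c_\theta=0$. This proves the statement.

A family symmetry acting only on leptons must preserve $M$, so it multiplies each flavor by a phase. To forbid $\mu\to e\gamma$, it must assign different phases to $e$ and $\mu$. One of these also differs from the phase of $\tau$, and hence $L_e$ or $L_\mu$ is conserved. The complete list of such points is therefore:

| Singlet | Free parameters | Conserved numbers |
|---|---|---|
| $e$ | $\theta,\delta$ | $L_e$ and $L_\mu+L_\tau$ |
| $\mu$ | $\theta,\delta$ | $L_\mu$ and $L_e+L_\tau$ |
| $\tau$, with $c_\theta=0$ | $\delta$ | $L_e$, $L_\mu$, $L_\tau$ |

In all three families, $\mu\to e\gamma$, $\mu\to3e$, conversion in nuclei and muonium oscillations vanish to all orders. This holds for every potential and every quark sector, and in particular for the two-loop diagrams left open in [8]. Small departures from these families are technically natural, because they break a symmetry.

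At $c_\theta=0$ all LFV disappears, although all three $\Gamma_a$ are nonzero. The simplest example is

$$
M^0={\rm diag}(m_e,m_\mu,m_\tau),\qquad K={\rm diag}(-m_\mu,m_e,0).\tag{10}
$$

With scalar alignment, the tree-level leptonic widths of $h_{\rm SM}$ also take their Standard Model (SM) values.

### B. Case $B_2$

Transposition maps the textures of $M^0$ and $\Omega^0$ in $B_1$ onto those in $B_2$, and sends $K^0$ to $-K^{0T}$. The sign is absorbed in $\varphi$. The general $B_2$ point is therefore

$$
\Omega=M(1-rr^\dagger),\qquad K=SME,\qquad E_{ij}=e^{i\varphi}\epsilon_{ijk}r_k,\qquad SMr^*=Mr,\tag{11}
$$

where now $S=V_L^\dagger R_2V_L^*$.

Each $B_1$ point thus has a $B_2$ partner with the same scalar sector and with $Y^k$ replaced by $Y^{kT}$. On the neutral couplings this replacement is charge conjugation of the leptons. It preserves the tree-level Higgs widths, the tree-level $\mu\to3e$ rate, and the rate of $\mu\to e\gamma$ from one-loop neutral-scalar exchange. Among the contributions used in [8], only the charged-scalar loop distinguishes the partners.

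The classification of Section III A carries over with $l$ replaced by $r$. Case $B_2$ is therefore protected against LFV in exactly the same way as $B_1$.

### C. Case $B_3$: unavoidable $e\mu$ couplings

The upper $2\times2$ block of $M^0$ is now $a$ times a unitary matrix, with $a\geq0$. This restricts $V_L$ and $V_R$, and Appendix A solves the restriction.

At a generic point $m_e<a<m_\mu$. With $G=(M^2-a^2)^{-1}$, the necessary and sufficient conditions on the singlet directions are

$$
l^\dagger Gl=r^\dagger Gr=l^\dagger MGr=0 .
$$

We choose phases so that $d=l^\dagger Mr$ is real. The couplings are

$$
\Omega=ll^\dagger M+Mrr^\dagger-2d\,lr^\dagger,\qquad K=\kappa\,Glr^\dagger+\kappa^*\,lr^\dagger G,\tag{12}
$$

where $|\kappa|^2=-\det(M^2-a^2)$ and the phase of $\kappa$ is free.

The $e\mu$ entries of $\Omega$ and $K$ cannot all be small. Appendix B proves that **every $B_3$ point satisfies**

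$$
\boxed{\;|K_{e\mu}|^2+|K_{\mu e}|^2+4\big(|\Omega_{e\mu}|^2+|\Omega_{\mu e}|^2\big)\ \ge\ X_0=\frac{(m_\mu^2-m_e^2)^2\,(m_\tau^2-m_\mu^2-m_e^2)}{(m_\mu^2+m_e^2)(m_\tau^2-m_e^2)}\;}\tag{13}
$$

The constant, $\sqrt{X_0}=0.998\,m_\mu$, cannot be increased.

By (6), for any scalar potential at least one neutral Higgs boson has

$$
\sqrt{|Y^k_{e\mu}|^2+|Y^k_{\mu e}|^2}\ \ge\ \frac1v\sqrt{\frac{2X_0}{5}}=2.7\times10^{-4}.\tag{14}
$$

The authors of [8] found no simple restriction on the rotation angles that suppresses $\mu\to e\gamma$ in $B_3$. Equation (13) shows that no restriction can remove the $e\mu$ couplings.

### D. Case $B_3$: decays $\mu\to e\gamma$ and $\mu\to3e$

Large $e\mu$ couplings need not induce muon decays, since a symmetry may also act on the scalars. Take

$$
M^0=\begin{pmatrix}m_e&0&0\\0&m_e&b\\0&b&d\end{pmatrix},\qquad
K^0=\begin{pmatrix}0&0&-b\\0&0&0\\b&0&0\end{pmatrix},\tag{15}
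$$

with $b^2=(m_\tau-m_e)(m_\mu+m_e)$ and $d=m_\tau-m_\mu-m_e$. The lower block of $M^0$ has eigenvalues $m_\tau$ and $-m_\mu$, so the masses are correct. These couplings conserve a parity under which only $e$, $\nu_e$ and $\Phi_3$ are odd.

The potential can share this parity at $\psi=\pi/4$, a point of enhanced symmetry noted in [4]. With $\xi_2=2\,{\rm Im}\,\phi_2^\dagger\phi_3$ and $\xi_3=n_2-n_3$, consider

$$
\begin{aligned}
V_*={}&\lambda\big(n_1+n_2+n_3-v^2/2\big)^2+\lambda'\Big[\big(s_\beta^2n_1-c_\beta^2(n_2+n_3)\big)^2\\
&+|\phi_2^\dagger\phi_1-\phi_1^\dagger\phi_3|^2+\xi_2^2+\xi_2\xi_3+\xi_3^2+w_{12}+w_{13}+w_{23}\Big],
\end{aligned}\tag{16}
$$

with $\lambda,\lambda'>0$. This potential has the form (1) with $m_{11}^2=m_{22}^2$. It is non-negative and, up to gauge transformations, vanishes only at the $\psi=\pi/4$ vacuum and its CP4 images.

All physical scalars are massive. The first three terms lift $\rho_1$, $\rho_2$ and $\eta_2$. The $\xi$ terms lift $\rho_3$ and $\eta_3$, and the $w_{ab}$ lift the charged scalars.

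The potential is invariant under $\phi_2\leftrightarrow\phi_3$, which in this vacuum is $\Phi_3\to-\Phi_3$. The parity is thus exact in the gauge, scalar and lepton sectors, where it forbids $\mu\to e\gamma$ and $\mu\to3e$ to all orders. Alignment gives SM leptonic widths for $h_{\rm SM}$ at tree level.

Now make a small generic change of the coefficients in (1). This removes the accidental symmetries and keeps CP4. The minimum is non-degenerate, so masses, mixings and amplitudes change continuously. Hence **an open set of genuine CP4 models of type $B_3$ passes the Higgs and muon decay constraints of [8].** We do not determine the size of this set. Section IV A discusses the breaking of the parity by quarks.

## IV. New signatures from additional Higgs bosons

### A. Couplings to quarks

In the scenario selected in [7], the up quarks obey (11). We denote their matrices by $M_u$, $\Omega^u$, $K^u$. In this section $S$ and $r$ refer to the up quarks.

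The down quarks follow case $A$ and do not couple to $\Phi_3$. Their texture implies that the antiunitary map $x\mapsto Sx^*$ commutes with $VM_d^2V^\dagger$, where $V$ is the CKM matrix. The map therefore fixes each column of $V$ up to a phase. Absorbing these phases into $V$, we find

$$
S=VV^T,\qquad V^\dagger M_ur\ \ \text{real}.\tag{17}
$$

Suppose that the right-handed singlet is a mass eigenstate, $r=f_k$. Then row $V_k$ of the CKM matrix is real.

For the other two rows, unitarity gives $V_j=V_k\times V_i^*$ up to a phase. Hence $|S_{ij}|=|V_k\cdot(V_i^*\times V_i)|$. Both $V_i$ and $V_i^*$ are orthogonal to $V_k$, so their cross product is parallel to $V_k$. Its third component is $2i\,{\rm Im}(V_{id}^*V_{is})$.

In this phase convention the Jarlskog invariant [14] is $J=|V_{kd}V_{ks}\,{\rm Im}(V_{id}^*V_{is})|$. Since $|K^u_{ii}|=m_j|S_{ij}|$, we obtain

$$
\boxed{\;|K^u_{ii}|=\frac{2J}{|V_{kd}V_{ks}V_{kb}|}\,m_j\;}\qquad(i,j,k\ \text{distinct}).\tag{18}
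$$

A connection between a spontaneously generated CKM phase and non-standard scalar couplings is known in two-doublet models [15]. Here it fixes a flavor-diagonal coupling with no free parameter.

Let $\sigma_q=\langle N|m_q\bar qq|N\rangle$. The scalar couplings to a nucleon are

$$
-\mathcal L=\frac{\bar NN}{v}\Big[g_1\rho_1+g_2\rho_2+\frac{\rho_3\,{\rm Re}\,g_3+\eta_3\,{\rm Im}\,g_3}{s_\beta}\Big],\qquad
g_3=\sum_{q=u,c,t}\frac{K^u_{qq}}{m_q}\sigma_q ,\tag{19}
$$

with $g_1=\sum_q\sigma_q$ and $g_2=\sum_q\sigma_q(N_2)_{qq}/m_q$. The ratios $(N_2)_{qq}/m_q$ are real and lie between $-t_\beta$ and $1/t_\beta$. In particular, $\eta_2$ has no scalar coupling.

We use the following inputs:

- $J=3.12\times10^{-5}$ and the CKM moduli of [16];
- the common-scale ratios $m_c/m_u\simeq500$ and $m_t/m_c\simeq270$ [17];
- the nucleon-averaged lattice values $\sigma_{u,d,s}\simeq12,\,26,\,45$ MeV [18];
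- $\sigma_{c,b,t}=\frac2{27}(m_N-\sigma_u-\sigma_d-\sigma_s)\simeq63$ MeV [19].

They give $g_1\simeq0.27$ GeV and:

| Singlet | Dominant diagonal coupling | $\lvert g_3\rvert$ |
|---|---|---|
| $u_R$ | $\lvert K^u_{cc}\rvert=0.076\,m_t$ | 1.3 GeV |
| $c_R$ | $\lvert K^u_{uu}\rvert=0.0068\,m_t$ | 11 GeV |
| $t_R$ | $\lvert K^u_{uu}\rvert=0.177\,m_c$ | 1.06 GeV |

In each case $\Phi_3$ couples to nucleons much more strongly than the SM Higgs boson does.

There is also a configuration with $g_3=0$. For $r_t=0$, Eq. (11) gives $|K^u_{uc}|=m_t|S_{ut}r_u|$ and $|K^u_{cu}|=m_t|S_{ct}r_c|$. These entries drive $D$-meson oscillations. They both vanish in exactly three situations: the $u_R$ singlet, the $c_R$ singlet, and

$$
S_{ut}=S_{ct}=0,\qquad r_t=0.\tag{20}
$$

To realize (20), take the third row of $V$ real, so that $S=VV^T$ is block diagonal. Then choose $M_ur$ along any vector in the $(u,c)$ plane fixed by $x\mapsto Sx^*$.

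In this family $\Omega^u$ is block diagonal, and $K^u$ only connects the top quark to $u$ and $c$. All diagonal entries of $K^u$ vanish, so $g_3=0$.

The parity of Section III D extends to this family if the third quark generation is odd. Only the down-quark Yukawa matrix breaks it. A closed quark loop with an odd number of $\Phi_3$ vertices must contain the factor $K^uM_u=K^u\Omega^{u\dagger}$ or its conjugate, together with an off-block entry of $VM_d^2V^\dagger$. In terms of SM Yukawa couplings, we estimate the resulting suppression of the muon decay amplitudes as $y_ty_cy_b^2|V_{cb}|\sim4\times10^{-8}$.

### B. Conversion $\mu\to e$ in nuclei

Consider lepton couplings with $\Omega_{e\mu}=\Omega_{\mu e}=0$, as in (9) and (15). Let $n$ be the five-component vector of coefficients in the bracket of (19), and let $x=\mathcal M^{-1}n$. Tree-level exchange generates $(C_R\,\bar eP_R\mu+C_L\,\bar eP_L\mu)\bar NN$, with

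$$
|C_R|^2+|C_L|^2=\frac{|K_{e\mu}|^2+|K_{\mu e}|^2}{v^4s_\beta^2}\,\big(x_{\rho_3}^2+x_{\eta_3}^2\big).
$$

Label the pair $(\rho_3,\eta_3)$ by $\rm I$ and the other three fields by $\rm II$. Block inversion gives

$$
x_{\rm I}=(\mathcal M^{-1})_{\rm I,I}\big(n_{\rm I}-\mathcal M_{\rm I,II}\mathcal M_{\rm II,II}^{-1}n_{\rm II}\big).
$$

Since $\mathcal M$ is tridiagonal, the last factor has length $|g_{\rm eff}|/s_\beta$, where

$$
g_{\rm eff}=g_3-s_\beta a_{23}\frac{a_{11}g_2-a_{12}g_1}{a_{11}a_{22}-a_{12}^2}.\tag{21}
$$

The eigenvalues of $(\mathcal M^{-1})_{\rm I,I}$ are at least $1/m_{\max}^2$, where $m_{\max}$ is the largest neutral scalar mass.

The conversion rate normalized to muon capture is [20]

$$
{\rm CR}=\frac{4m_\mu^5(I_p+I_n)^2}{\Gamma_{\rm capt}}\big(|C_R|^2+|C_L|^2\big).
$$

For gold, the scalar overlap integrals are $I_p=0.0614$ and $I_n=0.0918$, and $\Gamma_{\rm capt}=8.60\times10^{-18}$ GeV. Therefore, at tree level,

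$$
\boxed{\;{\rm CR(Au)}\ \ge\ \frac{1.8\times10^{-12}}{s_\beta^4}\;\frac{|K_{e\mu}|^2+|K_{\mu e}|^2}{m_\mu^2}\;\Big|\frac{g_{\rm eff}}{1\ {\rm GeV}}\Big|^2\Big(\frac{700\ {\rm GeV}}{m_{\max}}\Big)^4\;}\tag{22}
$$

This bound includes the interference of all five neutral scalars. The experimental limit is $7\times10^{-13}$ [21]. A photon dipole allowed by MEG II [22] would by itself give a rate below $10^{-15}$, so we neglect it.

The mixing term in (21) is bounded. Let $B=\mathcal M_{\rm I,II}\mathcal M_{\rm II,II}^{-1}$. Positivity of $\mathcal M$ gives

$$
m_{\min}^2BB^T\le B\mathcal M_{\rm II,II}B^T\le\mathcal M_{\rm I,I}\le m_{\max}^2 .
$$

From now on we adopt the ranges of [8]: $0.5\le t_\beta\le2$, and neutral masses between 125 and 700 GeV. Then $|g_2|\le2g_1$, and

$$
|g_{\rm eff}-g_3|\le s_\beta\frac{m_{\max}}{m_{\min}}\sqrt{g_1^2+g_2^2}<3.1\ {\rm GeV}.\tag{23}
$$

At the $B_3$ point of Section III D, the parity sets $a_{23}=0$. Equations (13) and (22) then put the rate above the limit for all three quark singlets in the table. For the family (20), the tree-level rate vanishes.

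### C. The 146 GeV hint

The restricted $B_1$ scan of [8] has $|l_e|,|l_\mu|\lesssim\theta_{\max}=\pi/100$. Equation (8) then gives $m_\tau S_{\tau j}=\mathcal O(m_\mu\theta_{\max})$ for $j=e,\mu$. The $e\mu$ block of the couplings is therefore given by (9) with $(i,j)=(e,\mu)$, up to terms of order $m_\mu\theta_{\max}^2$.

For any neutral scalar, define

$$
\zeta_2=h_{\rho_1}+\frac{h_{\rho_2}+ih_{\eta_2}}{t_\beta},\qquad \zeta_3=\frac{h_{\rho_3}+ih_{\eta_3}}{s_\beta}.
$$

We neglect couplings of order $m_e/v$, which are far too small to give a femtobarn signal. Equations (5) and (9) yield

$$
\Gamma_{ee}:\Gamma_{e\mu}:\Gamma_{\mu\mu}=s_\theta^2:c_\theta^2:|\zeta_2/\zeta_3|^2 .\tag{24}
$$

The comparable $ee$, $e\mu$ and $\mu\mu$ rates emphasized in [8] are thus allowed by the Yukawa structure but not required by it.

Reference [8] fixes the $e\mu$ signal at 3.9 fb and requires the $ee$ signal to be below 10 fb. By (24), this means $c_\theta^2>0.28$, whatever the production mechanism. Since $|K_{e\mu}|=m_\mu|c_\theta|$, Eq. (22) has the following consequences.

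- **$c_R$ singlet.** Equation (23) gives $|g_{\rm eff}|>7.9$ GeV, so ${\rm CR(Au)}>1.7\times10^{-10}c_\theta^2$. The experimental limit requires $|c_\theta|<0.07$. The 146 GeV interpretation instead predicts ${\rm CR(Au)}>4.7\times10^{-11}$, more than 60 times the limit. It is excluded for every scalar potential in the stated ranges.
- **$u_R$ or $t_R$ singlet.** Unless the mixing term reduces $|g_{\rm eff}|$, the interpretation predicts at least $1.3\times10^{-12}$ or $8\times10^{-13}$, respectively. These minima are close enough to the limit for hadronic uncertainties to matter, so we do not claim an exclusion.
- **Family (20).** Only the mixing term remains, and the enhancement (18) is absent.

## V. Summary

We have solved the three non-trivial lepton sectors of the CP4 3HDM. Cases $B_1$ and $B_2$ each contain three families with no $\mu\to e$ transitions at any order. Case $B_3$ has irreducible $e\mu$ couplings with the exact minimum (13), but an approximate parity can hide them from muon decays. The observables of [8] therefore exclude none of the three sectors.

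Conversion in nuclei probes $e\mu$ couplings that muon decays can miss. When the right-handed singlet is an up-type mass eigenstate, the coupling of $\Phi_3$ to nucleons is fixed by the Jarlskog invariant. For a charm singlet, this excludes the 146 GeV interpretation proposed in [8].

We have evaluated the nucleon coupling only in the four quark configurations of Section IV A. Elsewhere it follows from (11), (17) and (19). We have not tested electric dipole moments, $\tau$ decays, electroweak precision data, quark flavor observables or direct searches, so the viability of the complete model remains open.

## Appendix A: Solving case $B_3$

Rotations ${\rm diag}(U,1)$ with $U\in SU(2)$, applied independently to the left- and right-handed fields, preserve the $B_3$ texture and the map $\mathcal J$. They bring any point to

$$
M^0=\begin{pmatrix}a&0&0\\0&a&b\\c_1&c_2&d\end{pmatrix},\qquad
K^0=\begin{pmatrix}0&0&-b\\0&0&0\\c_2^*&-c_1^*&0\end{pmatrix},\tag{A1}
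$$

with $a,b\ge0$, real $d$ and complex $c_{1,2}$. Put $\kappa=-abc_1$, and call the point generic if $\kappa\neq0$.

With $\nu=(c_2,-c_1,0)^T$, direct multiplication gives

$$
(M^0M^{0\dagger}-a^2)f_1=ac_1f_3,\qquad M^0\nu=a\nu,\qquad (M^{0\dagger}M^0-a^2)\nu=\kappa f_3,
$$

as well as $\det(M^0M^{0\dagger}-a^2)=-|\kappa|^2$. Since $a\le m_\tau$, the negative determinant implies $m_e<a<m_\mu$.

In the mass basis, $-bf_1$ becomes $\kappa Gl$ and $\nu$ becomes $\kappa Gr$. Substituting into $K^0=-bf_1f_3^\dagger+f_3\nu^\dagger$ gives $K$ in (12). The expression for $\Omega$ is the off-block part of $M^0$. The vectors $f_1$, $\nu$ and $M^0\nu$ are all orthogonal to $f_3$, which gives

$$
l^\dagger Gl=r^\dagger Gr=l^\dagger MGr=0.\tag{A2}
$$

Conversely, let $m_e<a<m_\mu$ and let unit vectors $l,r$ obey (A2). Define $T=(1-ll^\dagger)M(1-rr^\dagger)$. Using $M^2G=1+a^2G$, we find

$$
TGr=MGr,\quad T^\dagger MGr=a^2Gr,\quad T^\dagger Gl=MGl,\quad TMGl=a^2Gl .
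$$

So $Gr$ and $MGl$ are eigenvectors of $T^\dagger T$ with eigenvalue $a^2$. They are independent, because otherwise $Ml\propto r$ and (A2) would give $0=l^\dagger M^2Gl=1$.

Hence $T/a$ is an isometry from $r^\perp$ to $l^\perp$, and suitable bases of these planes give (A1). Rephasing the first vector of both bases changes only the phase of $c_1$. The phase of $\kappa$ is therefore free.

To solve (A2), label the masses $m_{1,2,3}$ and set

$$
A_i=|m_i^2-a^2|,\qquad D_1=m_3^2-m_1^2,\qquad D_2=m_3^2-m_2^2 .
$$

Up to overall phases, the first two conditions give

$$
l=\frac{(\sqrt{A_1},\ \sqrt{A_2}\,p,\ \sqrt{A_3}\,p')}{\sqrt L},\qquad
r=\frac{(\sqrt{A_1},\ \sqrt{A_2}\,q,\ \sqrt{A_3}\,q')}{\sqrt R},\tag{A3}
$$

where $(p,p')$ and $(q,q')$ are complex unit vectors. With $P=|p|^2$ and $Q=|q|^2$, the normalizations are $L=D_1-D_2P$ and $R=D_1-D_2Q$. The third condition does not involve $a$:

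$$
m_2\,p^*q+m_3\,p'^*q'=m_1 .\tag{A4}
$$

## Appendix B: Proof of the bound (13)

Let $z=p^*q$, so that $PQ=|z|^2$. Equation (A4) gives $m_3^2(1-P)(1-Q)=|m_1-m_2z|^2$. It follows that

$$
m_3^2(P+Q)=D_1+D_2|z|^2+2m_1m_2\,{\rm Re}\,z,\qquad
m_3^2LR=|m_2D_1-m_1D_2z|^2 .\tag{B1}
$$

We also have $l^\dagger Mr=(m_1D_1-m_2D_2z)/\sqrt{LR}$.

Insert (A3) into (12), with $d=l^\dagger Mr$. The overall phases of $l$ and $r$ affect neither $\Omega$ nor $|K_{ij}|$. With $\chi=\arg\kappa$, $u=p(D_1+D_2Q)$ and $u'=q(D_1+D_2P)$, the result is

$$
|K_{12}|^2+|K_{21}|^2=A_3\,\frac{P+Q}{LR}\,\big|A_1-A_2e^{2i\chi}\big|^2,\tag{B2}
$$

$$
\Omega_{12}^*=\frac{\sqrt{A_1A_2}}{LR}(m_2u-m_1u'),\qquad
\Omega_{21}=\frac{\sqrt{A_1A_2}}{LR}(m_2u'-m_1u).\tag{B3}
$$

Define

$$
\gamma=\frac{m_3^2-m_1^2-m_2^2}{D_1(m_1^2+m_2^2)},\qquad\text{so that}\qquad X_0=\gamma(A_1+A_2)^2 .
$$

The physical masses satisfy

$$
m_1/m_2<0.005,\qquad D_2/D_1>0.995,\qquad m_1^2/D_2<10^{-7},\qquad \gamma m_2^2<0.997 .\tag{B4}
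$$

**The $K$ term.** By (B1), $(P+Q)/(LR)=y^\dagger Zy/|w^Ty|^2$, where

$$
y=\begin{pmatrix}1\\z\end{pmatrix},\qquad
Z=\begin{pmatrix}D_1&m_1m_2\\m_1m_2&D_2\end{pmatrix},\qquad
w=\begin{pmatrix}m_2D_1\\-m_1D_2\end{pmatrix}.
$$

The matrix $Z$ is positive definite, and

$$
Z^{-1}w=\frac{(m_2D_2,\,-m_1D_1)^T}{m_3^2-m_1^2-m_2^2}.
$$

The Cauchy–Schwarz inequality gives

$$
\frac{P+Q}{LR}\ge\frac1{w^TZ^{-1}w}=\frac{\gamma}{D_2},
$$

with equality at $z_*=-m_1D_1/(m_2D_2)$. Since $A_3\ge D_2$,

$$
|K_{12}|^2+|K_{21}|^2\ge\gamma(A_1-A_2)^2.\tag{B5}
$$

**The $\Omega$ term.** Put $t=|z|\le1$. From the definitions,

$$
|u|^2+|u'|^2\ge D_1^2(P+Q)+4D_1D_2t^2,\qquad |uu'|\le4D_1^2t .
$$

Minimizing the first expression in (B1) over $z$ gives $P+Q\ge1-m_1^2/D_2$. Together with (B4), these inequalities give

$$
\begin{aligned}
|m_2u-m_1u'|^2+|m_2u'-m_1u|^2&\ge m_2^2(|u|^2+|u'|^2)-4m_1m_2|uu'|\\
&\ge m_2^2D_1^2\,(1-10^{-7}-0.08t+3.98t^2).
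\end{aligned}
$$

The second expression in (B1) gives

$$
(LR)^2\le m_2^4D_1^2(1+0.005t)^4\le m_2^4D_1^2(1+0.021t).
$$

The quadratic $0.001-10^{-7}-0.101t+3.98t^2$ has negative discriminant and is therefore positive. Consequently

$$
\frac{1-10^{-7}-0.08t+3.98t^2}{1+0.021t}>0.999,
$$

and

$$
|\Omega_{12}|^2+|\Omega_{21}|^2\ge\frac{0.999}{m_2^2}A_1A_2\ge\gamma A_1A_2 .\tag{B6}
$$

Adding (B5) and four times (B6) proves (13) at generic points. These are dense among the matrices (A1), and (B4) holds in a neighborhood of the physical masses. Both sides of (13) are continuous for non-degenerate masses, so the bound also holds at $\kappa=0$.

**Sharpness.** Set $z=z_*\simeq-0.005$, and let $s\simeq1$ be the value of $P+Q$ required by (B1). The polynomial $x^2-sx+z_*^2$ is negative at $x=1/2$. It equals $z_*^2>0$ at $x=0$ and $(m_1-m_2z_*)^2/m_3^2>0$ at $x=1$. Its roots therefore give admissible $P,Q\in(0,1)$, and the phases can be chosen to satisfy (A4).

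Now let $a\to m_2$. Then $A_2\to0$ and $A_3\to D_2$. The entries (B3) vanish, and (B2) tends to $X_0$.
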